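\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\Appr}{\operatorname{Appr}}

\begin{document}

\title[Strong cleanness in $C^*$-algebras]
{Strong cleanness and real rank zero in $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A unital $C^*$-algebra is strongly clean if each of its elements is a sum of an idempotent and an invertible element that commute.
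We classify the separable $C^*$-algebras with this property.
They are exactly those in which the approximate bicommutant of each self-adjoint element has real rank zero.
They are also exactly the AF algebras whose Bratteli diagrams satisfy an explicit separation condition.
Without separability, a strongly clean $C^*$-algebra is of type I and has stable rank one, and a prime $C^*$-algebra is strongly clean precisely when it is scattered.
Finally, we construct a strongly clean AF algebra $\mathcal A$ for which $M_2(\mathcal A)$ is not strongly clean.
These results settle, for $C^*$-algebras, Nicholson's questions on direct finiteness, stable range, and matrix rings.
\end{abstract}

\maketitle

\section{Introduction}

An element $T$ of a unital ring is \emph{clean} if $T-P$ is invertible for some idempotent $P$, and \emph{strongly clean} if $P$ can be taken to commute with $T$.
A ring is clean, or strongly clean, when all of its elements are.
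Both notions are due to Nicholson \cite{N77,N99}, who introduced the second as a ring-theoretic form of Fitting's lemma.

A clean $C^*$-algebra has real rank zero by \cite[Proposition~1.8]{N77} and \cite[Theorem~7.2]{AGOP}.
Cui, Ma, and Yuan \cite{CMY} recently proved the converse.
They also characterized three stronger properties, obtained by bounding the idempotent or the inverse.
Strong cleanness is not among them, and their idempotents do not in general commute with $T$.
The closest earlier result on strong cleanness is due to Cui, Huang, Wu, Yuan, and Zhang \cite{CHWYZ}: a von Neumann algebra is strongly clean exactly when it is a finite direct sum of algebras of type I$_n$ with $n<\infty$.

In this paper we study strong cleanness for general $C^*$-algebras.
A $C^*$-algebra is \emph{scattered} if each self-adjoint element has countable spectrum; see \cite{Jensen,Huruya}.
Our first result shows that commutativity of the two summands is a severe restriction.

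\begin{theorem}\label{thm type-I}
Let $\A$ be a strongly clean unital $C^*$-algebra.
Then:
\begin{enumerate}
\item[$(1)$] $\A$ is of type I, and $\pi(\A)$ is scattered for every irreducible representation $\pi$;
\item[$(2)$] $\A$ is a directed union of unital AF subalgebras, so it has stable rank one and $K_1(\A)=\{0\}$.
\end{enumerate}
Moreover, a prime unital $C^*$-algebra is strongly clean if and only if it is scattered.
\end{theorem}

Nicholson \cite{N99} asked whether strongly clean rings are directly finite and whether they have stable range one; see Bergman \cite{Bergman} for recent work on the first question.
For $C^*$-algebras both answers are affirmative by Theorem~\ref{thm type-I}.
In combination with \cite[Theorem~1.3]{CMY}, the theorem also shows that strongly clean $C^*$-algebras are $*$-clean.

The conditions in Theorem~\ref{thm type-I} are not sufficient, and the full answer requires two further notions.
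Following Hadwin \cite{Hadwin}, the \emph{approximate bicommutant} $\Appr(T)''$ of $T\in\A$ consists of those $X\in\A$ such that $\|[X,Y_n]\|\to0$ for every bounded sequence $\{Y_n\}$ in $\A$ with $\|[T,Y_n]\|\to0$.
It is a commutative $C^*$-algebra when $T$ is self-adjoint.

Next, let $\A$ be a unital AF algebra with a given Bratteli diagram, and let $\Omega$ be the space of infinite paths in the diagram.
We call two paths \emph{linked} if, for every $n$, their vertices at level $n$ have a common descendant.
This is a closed, reflexive, and symmetric relation on $\Omega$.

\begin{definition}\label{def separation}
A closed symmetric relation $L$ on a compact space $\Omega$ has the \emph{separation property} if for every continuous $f\colon\Omega\to\mathbb R$ there is a clopen set $Z$ such that
\begin{equation*}
    \{f\leqslant0\}\subseteq Z\subseteq\{f<1\},
\end{equation*}
and $f(\omega)\ne f(\omega')$ whenever $(\omega,\omega')\in L$, $\omega\in Z$, and $\omega'\notin Z$.
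\end{definition}

Our main result is the following classification.

\begin{theorem}\label{thm main}
For a separable unital $C^*$-algebra $\A$, the following are equivalent:
\begin{enumerate}
\item[$(1)$] $\A$ is strongly clean;
\item[$(2)$] for every $T\in\A$ and $\varepsilon>0$, there are pairwise orthogonal idempotents $P_1,\dots,P_n$ with sum $I$ that commute with $T$, such that the spectrum of each $TP_j$ in $P_j\A P_j$ has diameter less than $\varepsilon$;
\item[$(3)$] $\Appr(H)''$ has real rank zero for every self-adjoint $H\in\A$;
\item[$(4)$] $\A$ is AF, and the linking relation of some (equivalently, every) Bratteli diagram of $\A$ has the separation property.
\end{enumerate}
\end{theorem}

Condition $(2)$ is Fitting's lemma with small spectra in place of single eigenvalues.
Condition $(3)$ is the counterpart of the main theorem of \cite{CMY}.
Cleanness means that self-adjoint elements can be approximated by self-adjoint elements of finite spectrum, and strong cleanness means that this can be done inside the approximate bicommutant.

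Two implications require new arguments.
Condition $(1)$ gives no control of norms and no stability under perturbation.
We obtain both by applying Baire's theorem to the closed set of elements that have no stable decomposition.
To pass from $(4)$ back to arbitrary elements, we show that every similarity orbit has a diagonal element in its closure.
The category argument also gives an analogue of a theorem of Herrero and Jiang \cite{HJ} on strongly irreducible operators; see Corollary~\ref{cor HJ}.

Nicholson also asked whether matrix rings over strongly clean rings are strongly clean.
This fails for some local rings \cite{WC}, but local $C^*$-algebras are one dimensional.
Cleanness and $*$-cleanness of $C^*$-algebras pass to matrix algebras \cite{CMY}.
Condition $(4)$ allows us to show that strong cleanness does not.

\begin{theorem}\label{thm examples}
\leavevmode
\begin{enumerate}
\item[$(1)$] There is a strongly clean separable unital AF algebra $\A$, whose irreducible representations have dimension at most $2$, such that $M_2(\A)$ is not strongly clean.
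\item[$(2)$] There is a strongly clean nonseparable unital $C^*$-algebra that does not satisfy condition $(3)$ of Theorem~\ref{thm main}.
\end{enumerate}
\end{theorem}

Our classification therefore falls short of the nonseparable case.
There we have only Theorem~\ref{thm type-I}, which is a characterization for prime algebras alone.

\begin{question}
Which nonseparable unital $C^*$-algebras are strongly clean?
\end{question}

Section~\ref{sec type-I} contains the proof of Theorem~\ref{thm type-I}.
The category argument is given in Section~\ref{sec Baire}, and the proof of Theorem~\ref{thm main} is completed in Section~\ref{sec AF}.
The examples of Theorem~\ref{thm examples} are constructed in Section~\ref{sec examples}.

\section{Strong cleanness and type I algebras}
\label{sec type-I}

For an idempotent $P$ we write $P^\perp=I-P$.
If $P$ commutes with $T$, then $\sigma_P(T)$ denotes the spectrum of $TP$ in $P\A P$, which is empty when $P=0$.
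Thus $\sigma(T)=\sigma_P(T)\cup\sigma_{P^\perp}(T)$, and
\begin{equation}\label{equ criterion}
    T-P\text{ is invertible}
    \iff
    1\notin\sigma_P(T)\text{ and }0\notin\sigma_{P^\perp}(T).
\end{equation}
A projection $E\ne0$ is \emph{minimal} if $E\A E=\mathbb CE$.

Our basic obstruction is a familiar argument from local spectral theory.

\begin{lemma}\label{lem eigenvector}
Let $T$ be an operator on a Hilbert space $\mathcal H$.
Suppose that there is a nonzero holomorphic function $\xi\colon\{|z|<2\}\to\mathcal H$ with $T\xi(z)=z\xi(z)$.
Then $T$ is not strongly clean in $B(\mathcal H)$.
\end{lemma}

\begin{proof}
Suppose that an idempotent $P$ commutes with $T$ and that $T-P$ is invertible.
By \eqref{equ criterion}, $P^\perp\xi(z)=0$ for $z$ near $0$, and $P\xi(z)=0$ for $z$ near $1$.
Both functions vanish identically by the identity theorem, so $\xi=0$.
\end{proof}

The next two lemmas collect known facts, with short proofs.

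\begin{lemma}\label{lem scattered}
Let $\A$ be a unital $C^*$-algebra.
\begin{enumerate}
\item[$(1)$] If $\A$ is not scattered, then it contains a self-adjoint element with spectrum $[0,1]$ and a normal element with spectrum $\{|z|\leqslant2\}$.
\item[$(2)$] If $\A$ is scattered, then every nonzero quotient of $\A$ contains a minimal projection.
\item[$(3)$] If every nonzero quotient of $\A$ contains a minimal projection, then every element of $\A$ has countable spectrum.
\end{enumerate}
\end{lemma}

\begin{proof}
$(1)$ An uncountable compact metric space contains a Cantor set.
By Tietze's theorem, it maps continuously onto an interval and onto a disc.
Now use functional calculus.

$(2)$ Quotients of $\A$ are scattered, so it suffices to treat $\A$ itself.
Let $C(X)$ be a maximal abelian $*$-subalgebra.
A nonempty compact Hausdorff space without isolated points maps continuously onto $[0,1]$, so $X$ has an isolated point.
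Let $E$ be the corresponding projection.
Then $\mathbb CE$ is maximal abelian in $E\A E$, whence $E\A E=\mathbb CE$.

$(3)$ Suppose that $\partial\sigma(T)$ contains a nonempty perfect set $K$.
An element that is invertible modulo the closed union of a chain of ideals is invertible modulo one of them.
Hence there is a closed ideal $\J$ that is maximal subject to $K\subseteq\sigma(T+\J)$.
Since $K\subseteq\partial\sigma(T+\J)$, we may assume that $\J=0$.

A minimal projection generates an ideal $\mathcal K$, and there is an irreducible representation $\pi$ of $\A$ that maps $\mathcal K$ isomorphically onto the compact operators.
By maximality, $T-z$ is invertible modulo $\mathcal K$ for all $z$ in some open disc $\Delta$ that meets $K$.
For $z\in\Delta$, the operator $\pi(T-z)$ is Fredholm, and it is invertible exactly when $T-z$ is.
The disc $\Delta$ meets $\partial\sigma(T)$, so it contains points outside $\sigma(T)$.
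By the analytic Fredholm theorem, $\sigma(T)\cap\Delta$ is discrete.
This is impossible, since $K$ is perfect.

Thus $\partial\sigma(T)$ is countable.
Its complement in $\mathbb C$ is then connected, so $\sigma(T)=\partial\sigma(T)$.
\end{proof}

\begin{lemma}[cf. \cite{BE}]\label{lem AF}
A separable type I $C^*$-algebra of real rank zero is AF.
\end{lemma}

\begin{proof}
Let $\J$ be a maximal AF ideal of the algebra $\A$, and suppose that $\J\ne\A$.
The quotient $\A/\J$ is of type I, so it has a nonzero commutative hereditary subalgebra.
Real rank zero passes to quotients and to hereditary subalgebras \cite{BP}.
Hence $\A/\J$ contains a nonzero projection whose corner is commutative and AF.
The ideal generated by this projection is stably isomorphic to the corner \cite{Brown77}, so it is AF.
Its preimage in $\A$ is an extension of an AF algebra by an AF algebra, and is therefore AF \cite{Brown82}.
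This contradicts the choice of $\J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm type-I}]
$(1)$ Suppose that $\A$ is not of type I.
By the theorem of Glimm and Sakai, some $C^*$-subalgebra $\mathcal B$ of $\A$ has the CAR algebra as a quotient \cite[Corollary~6.7.4]{Pedersen}.

Let $\nu$ be the $2$-adic valuation, and define $W$ on $\ell^2(\mathbb N_0)$ by
\begin{equation*}
    We_0=0,\qquad We_n=2^{-\nu(n)}e_{n-1}\quad(n\geqslant1).
\end{equation*}
Deleting the weights with $2^k\mid n$ changes $W$ by at most $2^{-k}$ and leaves a direct sum of identical $2^k\times2^k$ matrices.
Hence $W$ lies in the copy of the CAR algebra generated by all such direct sums.
Since $\nu(n!)\leqslant n$, the series
\begin{equation*}
    \xi(z)=\sum_{n=0}^\infty2^{\nu(n!)}(z/4)^ne_n
\end{equation*}
converges for $|z|<2$, and $4W\xi(z)=z\xi(z)$.
Lift $4W$ to $T\in\mathcal B$.
The resulting representation of $\mathcal B$ is contained in the restriction of a unital representation of $\A$ \cite[Proposition~4.1.8]{Pedersen}.
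By Lemma~\ref{lem eigenvector}, $T$ is not strongly clean in $\A$.
This contradiction shows that $\A$ is of type I.

Let $\pi$ be an irreducible representation, so that $\pi(\A)$ contains the compact operators.
If $\pi(\A)$ is not scattered, then it contains a normal operator $N$ with spectrum $\{|z|\leqslant2\}$.
Choose a separable reducing subspace on which the restriction $N_0$ of $N$ has the same spectrum, and let $S$ be the unilateral shift.
The operators $N_0$ and $2S^*\oplus N_0$ are essentially normal.
Both have essential spectrum $\{|z|\leqslant2\}$ and index zero outside this disc.
By the Brown--Douglas--Fillmore theorem \cite{BDF}, some compact perturbation of $N_0$ is unitarily equivalent to $2S^*\oplus N_0$.
Thus $\pi(\A)$ contains an operator with $2S^*$ as a direct summand, contrary to Lemma~\ref{lem eigenvector}.

$(2)$ Since $\A$ is clean, it has real rank zero.
Starting from a separable subset, alternately generate a $C^*$-subalgebra and adjoin finite-spectrum approximants to a countable dense set of its self-adjoint elements.
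This produces a separable unital subalgebra of real rank zero containing the given subset.
The subalgebra is of type I, so it is AF by Lemma~\ref{lem AF}.

Finally, a prime type I algebra has a faithful irreducible representation, so it is scattered if it is strongly clean.
Conversely, let $T$ be an element of a scattered algebra.
By Lemma~\ref{lem scattered}, $\sigma(T)$ misses a circle $|z|=r$ with $0<r<1$.
The Riesz idempotent of $T$ for the interior of this circle satisfies \eqref{equ criterion}.
\end{proof}

\section{Riesz idempotents and Baire category}
\label{sec Baire}

An idempotent $P$ commuting with $T$ is a \emph{Riesz idempotent} of $T$ if $\sigma_P(T)$ and $\sigma_{P^\perp}(T)$ are disjoint.
It is then a contour integral of the resolvent of $T$.
Riesz idempotents alone do not suffice for our purposes, even when $\A$ is commutative, so we use a local version.

\begin{definition}
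An idempotent $P$ commuting with $T$ is \emph{locally Riesz} for $T$ if there are closed ideals $\J_1,\dots,\J_m$ with zero intersection such that $P+\J_i$ is a Riesz idempotent of $T+\J_i$ for each $i$.
We write $\mathcal G(\A)$ for the set of all $T$ such that $T-P$ is invertible for some $P$ that is locally Riesz for $T$.
\end{definition}

Put $\delta_T(X)=TX-XT$.

\begin{lemma}\label{lem open}
Let $\A$ be a unital $C^*$-algebra.
\begin{enumerate}
\item[$(1)$] If $P$ is locally Riesz for $T$, then $\delta_T$ is bijective on $P\A P^\perp$ and on $P^\perp\A P$, and $P\in\Appr(T)''$.
\item[$(2)$] The set $\mathcal G(\A)$ is open and invariant under similarity.
\end{enumerate}
\end{lemma}

\begin{proof}
$(1)$ Let $\mathcal K_0=\A$ and $\mathcal K_i=\J_1\cap\dots\cap\J_i$.
Then $\mathcal K_{i-1}/\mathcal K_i$ is a closed ideal of $\A/\J_i$.
On $P(\mathcal K_{i-1}/\mathcal K_i)P^\perp$, left and right multiplication by $T$ commute.
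Their spectra lie in the disjoint sets $\sigma_P(T+\J_i)$ and $\sigma_{P^\perp}(T+\J_i)$.
Hence their difference $\delta_T$ is invertible, as in Rosenblum's theorem \cite{Rosenblum}.
Since $\mathcal K_m=0$, induction along the filtration shows that $\delta_T$ is bijective on $P\A P^\perp$.
The other corner is treated in the same way.
If $\delta_T(Y_n)\to0$, it follows that $PY_nP^\perp\to0$ and $P^\perp Y_nP\to0$.
Thus $[P,Y_n]\to0$.

$(2)$ Invariance is clear.
Let $P$ witness that $T\in\mathcal G(\A)$, and put $\mathcal O=P\A P^\perp+P^\perp\A P$.
Let $\Theta(Y,S)$ be the component of $e^YSe^{-Y}$ in $\mathcal O$, where $Y\in\mathcal O$ and $S\in\A$.
Then $\Theta(0,T)=0$, and the derivative of $\Theta$ in $Y$ at $(0,T)$ is the invertible operator $-\delta_T|_{\mathcal O}$.
By the implicit function theorem, every $S$ near $T$ is similar to an element $S'$ near $T$ that commutes with $P$.
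Apply upper semicontinuity of the spectrum in the corners of the finitely many algebras $\A/\J_i$.
It shows that $P$ is locally Riesz for $S'$ when $S$ is close enough to $T$.
Also $S'-P$ is invertible, so $S\in\mathcal G(\A)$.
\end{proof}

Recall that $\A$ is \emph{finite} if its left invertible elements are invertible.
This property passes to $P\A P$ for every idempotent $P$.

Suppose that $P$ is a projection commuting with $T$, and let $\pi$ be a representation.
Define
\begin{equation*}
    m_P(\pi,\lambda)=\bigl\|\bigl(\pi(T-\lambda)|_{\operatorname{ran}\pi(P)}\bigr)^{-1}\bigr\|^{-1}.
\end{equation*}
The value is $0$ if the inverse does not exist, and $\infty$ if $\pi(P)=0$.
The proof of part $(2)$ below adapts the rank one argument of Davis and Rosenthal \cite{DR}.

\begin{lemma}\label{lem gap}
Let $P\in\A$ be a projection commuting with $T\in\A$.
Consider the inequality
\begin{equation}\label{equ gap}
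    \max\{m_P(\pi,\lambda),m_{P^\perp}(\pi,\lambda)\}\geqslant c
    \qquad(\lambda\in\mathbb C).
\end{equation}
\begin{enumerate}
\item[$(1)$] If one constant $c>0$ satisfies \eqref{equ gap} for all irreducible $\pi$, then $P$ is locally Riesz for $T$.
\item[$(2)$] If $\delta_T$ maps $P\A P^\perp$ onto itself, then one constant $c>0$ satisfies \eqref{equ gap} for all irreducible $\pi$ such that $\pi(\A)$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
$(1)$ Cover $\sigma(T)$ by open discs $\Delta_1,\dots,\Delta_n$ of radius $c$ with centers $\lambda_1,\dots,\lambda_n$.
For $E\subseteq\{1,\dots,n\}$, consider the irreducible representations $\pi$ such that
\begin{equation*}
    m_P(\pi,\lambda_j)\geqslant c\quad(j\in E),\qquad
    m_{P^\perp}(\pi,\lambda_j)\geqslant c\quad(j\notin E).
\end{equation*}
Let $\J_E$ be the intersection of their kernels, omitting those $E$ for which there are none.
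Every irreducible representation occurs for some $E$, so the ideals $\J_E$ have zero intersection.
For $j\in E$, the element $(T-\lambda_j)P$ has an inverse of norm at most $1/c$ in $P(\A/\J_E)P$.
Hence $\Delta_j$ misses $\sigma_P(T+\J_E)$.
Likewise, $\Delta_j$ misses $\sigma_{P^\perp}(T+\J_E)$ for $j\notin E$.
These two spectra are therefore disjoint.

$(2)$ By the open mapping theorem, there is $C>0$ such that each contraction in $P\A P^\perp$ equals $\delta_T(Y)$ for some $Y\in P\A P^\perp$ with $\|Y\|\leqslant C$.
We may assume that $\pi(P)$ and $\pi(P^\perp)$ are nonzero.
Take unit vectors $\xi\in\operatorname{ran}\pi(P)$ and $\eta\in\operatorname{ran}\pi(P^\perp)$.
Kaplansky's density theorem gives a contraction $X\in P\A P^\perp$ with $|\langle\pi(X)\eta,\xi\rangle|\geqslant1/2$.
Writing $X=(T-\lambda)Y-Y(T-\lambda)$, we obtain
\begin{equation*}
    \tfrac12\leqslant C\bigl(\|\pi(T-\lambda)^*\xi\|+\|\pi(T-\lambda)\eta\|\bigr).
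\end{equation*}
In a finite $C^*$-algebra of operators, an element that is bounded below is invertible.
Hence the infima of the two norms on the right are $m_P(\pi,\lambda)$ and $m_{P^\perp}(\pi,\lambda)$.
Thus $c=1/(4C)$ works.
\end{proof}

A \emph{triangular perturbation} of $T$ is an element $T+X$, where $X\in P\A P^\perp$ for some idempotent $P$ commuting with $T$.

\begin{lemma}\label{lem triangular}
Let $T+X$ be a triangular perturbation of $T\in\A$.
If $\A$ is finite, then $\sigma(T+X)=\sigma(T)$.
If all quotients of $\A$ are finite and $T+X\in\mathcal G(\A)$, then $T\in\mathcal G(\A)$.
\end{lemma}

\begin{proof}
Let $\mathcal T=\{Y\in\A\colon P^\perp YP=0\}$.
The map $\Phi(Y)=PYP+P^\perp YP^\perp$ is a continuous unital homomorphism on this closed subalgebra, and $\Phi(T+X)=T$.
If $Y\in\mathcal T$ is invertible in $\A$, then $PYP$ is left invertible and $P^\perp YP^\perp$ is right invertible in their corners.
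When $\A$ is finite, both are invertible.
Thus $Y\in\mathcal T$ is invertible in $\A$ exactly when $\Phi(Y)$ is, and then $Y^{-1}\in\mathcal T$.
This proves the first assertion.

For the second, let $Q$ be locally Riesz for $T+X$ with respect to ideals $\J_i$, with $T+X-Q$ invertible.
Apply the preceding paragraph in $\A/\J_i$.
There $Q$ is a contour integral of the resolvent of $T+X$, so $P^\perp QP\in\J_i$.
Hence $Q\in\mathcal T$.
The idempotent $\Phi(Q)$ commutes with $T$.
Modulo $\J_i$, it is the integral of the resolvent of $T$ over the same contour.
Thus $\Phi(Q)$ is locally Riesz for $T$, and $T-\Phi(Q)=\Phi(T+X-Q)$ is invertible.
\end{proof}

The following lemma is the only place in this section where separability is essential.

\begin{lemma}\label{lem Baire}
Let $\A$ be separable.
Let $\mathcal S\subseteq\A$ be a nonempty closed set that contains all triangular perturbations of its elements.
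Then there is a dense $G_\delta$ subset of $\mathcal S$ whose elements $T$ satisfy
\begin{equation*}
    \delta_T(P\A P^\perp)=P\A P^\perp
\end{equation*}
for every idempotent $P$ commuting with $T$.
\end{lemma}

\begin{proof}
Fix a countable base of bounded sets for the norm topology on the idempotents of $\A$.
For a basic set $\mathcal U$, let $\mathcal S_{\mathcal U}$ be the closure of the set of elements of $\mathcal S$ that commute with some member of $\mathcal U$.
The boundary of $\mathcal S_{\mathcal U}$ relative to $\mathcal S$ is closed and nowhere dense.
By Baire's theorem, the elements of $\mathcal S$ lying in none of these boundaries form a dense $G_\delta$ set.

Let $T$ be such an element, and let $P$ be an idempotent commuting with $T$.
Choose a basic set $\mathcal U\ni P$ so small that
\begin{equation*}
    \|PQP-P\|+\|P^\perp QP^\perp\|\leqslant\tfrac12,
    \qquad\|PQP^\perp\|\leqslant1
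    \qquad(Q\in\mathcal U).
\end{equation*}
Then $T\in\mathcal S_{\mathcal U}$, so $T$ is an interior point of $\mathcal S_{\mathcal U}$ relative to $\mathcal S$.
Hence there is $r>0$ such that $T+X\in\mathcal S_{\mathcal U}$ for all $X\in P\A P^\perp$ with $\|X\|=r$.
For such $X$, the commutator $[T+X,Q]$ can be made arbitrarily small with $Q\in\mathcal U$.
We have
\begin{equation*}
    \delta_T(PQP^\perp)-X
    =P[T+X,Q]P^\perp+(PQP-P)X-XP^\perp QP^\perp.
\end{equation*}
For a suitable $Q$, the right side has norm at most $3r/4$.
By homogeneity, every $X\in P\A P^\perp$ admits $Y\in P\A P^\perp$ with
\begin{equation*}
    \|Y\|\leqslant r^{-1}\|X\|,\qquad
    \|\delta_T(Y)-X\|\leqslant\tfrac34\|X\|.
\end{equation*}
Iterating and summing the resulting series proves surjectivity.
\end{proof}

\begin{proposition}\label{prop stable}
If $\A$ is separable and strongly clean, then $\mathcal G(\A)=\A$.
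\end{proposition}

\begin{proof}
All quotients of $\A$ have stable rank one by Theorem~\ref{thm type-I}, so they are finite.
The set $\mathcal S=\A\setminus\mathcal G(\A)$ is closed by Lemma~\ref{lem open}.
It contains all triangular perturbations of its elements by Lemma~\ref{lem triangular}.
Suppose that it is nonempty, and take $T\in\mathcal S$ as in Lemma~\ref{lem Baire}.

There is an idempotent $P$ commuting with $T$ such that $T-P$ is invertible, and $\delta_T$ is surjective on $P\A P^\perp$.
After a similarity we may assume that $P$ is a projection.
By Lemma~\ref{lem gap}, $P$ is locally Riesz for $T$.
Hence $T\in\mathcal G(\A)$, a contradiction.
\end{proof}

We record a second application of Lemma~\ref{lem Baire}.
An element is \emph{strongly irreducible} if it commutes with no idempotent other than $0$ and $I$.
The analogue of the next statement for $B(\ell^2)$ is the theorem of Herrero and Jiang \cite{HJ}.

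\begin{corollary}\label{cor HJ}
In a separable, finite, prime, unital $C^*$-algebra, the closure of the set of strongly irreducible elements is the set of elements with connected spectrum.
\end{corollary}

\begin{proof}
The set $\mathcal S$ of elements with connected spectrum is closed and contains the strongly irreducible elements.
By Lemma~\ref{lem triangular}, it satisfies the hypothesis of Lemma~\ref{lem Baire}.
Let $T$ belong to the dense subset given by that lemma, and let $P$ be an idempotent commuting with $T$.
After a similarity, $P$ is a projection.
A separable prime algebra has a faithful irreducible representation.
Applying Lemma~\ref{lem gap}\,$(2)$ to it shows that $P$ is a Riesz idempotent of $T$.
Since $\sigma(T)$ is connected, $P$ is $0$ or $I$.
\end{proof}

\section{AF algebras and the separation property}
\label{sec AF}

Let $\A$ be the closure of an increasing sequence of finite-dimensional unital subalgebras $\F_n$.
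Choose matrix units so that each matrix unit of $\F_n$ is a sum of matrix units of $\F_{n+1}$.
Let $\D_n$ be the diagonal of $\F_n$, and let $\D$ be the closure of $\bigcup_n\D_n$.
Then $\D=C(\Omega)$, where $\Omega$ is the path space of the Bratteli diagram, and $\D$ is maximal abelian in $\A$ \cite[Chapter~I]{SV}.
Two points $\omega,\omega'\in\Omega$ are linked exactly when
\begin{equation}\label{equ linked}
    E\A E'\ne0\quad\text{for all projections $E,E'\in\D$ with $E(\omega)=E'(\omega')=1$}.
\end{equation}
The \emph{support} of a unital $*$-homomorphism $\rho$ on $\A$ is the closed set $\Omega_\rho\subseteq\Omega$ with $\rho(\D)=C(\Omega_\rho)$.

Until the proof of Theorem~\ref{thm main}, we assume that the linking relation has the separation property.
Our aim is to show that $\mathcal G(\A)=\A$.

\begin{lemma}\label{lem diagonal}
We have $\D\subseteq\mathcal G(\A)$.
\end{lemma}

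\begin{proof}
Let $N\in\D$, choose $Z$ for $f=\operatorname{Re}N$ as in Definition~\ref{def separation}, and put $P=\chi_Z$.
Then $N-P$ is invertible.
By compactness, there is $c>0$ such that $|N(\omega)-N(\omega')|\geqslant2c$ for all linked points $\omega\in Z$ and $\omega'\notin Z$.

Let $\pi$ be irreducible.
Since $\pi(\A)$ is prime, any two points of $\Omega_\pi$ are linked by \eqref{equ linked}.
The numbers $m_P(\pi,\lambda)$ and $m_{P^\perp}(\pi,\lambda)$ are the distances from $\lambda$ to $N(\Omega_\pi\cap Z)$ and to $N(\Omega_\pi\setminus Z)$.
Hence \eqref{equ gap} holds, and $P$ is locally Riesz for $N$ by Lemma~\ref{lem gap}.
\end{proof}

\begin{lemma}\label{lem countable}
If any two points of $\Omega_\rho$ are linked, then every element of $\rho(\A)$ has countable spectrum.
\end{lemma}

\begin{proof}
If $\Omega_\rho$ is uncountable, then there is a continuous $f\colon\Omega\to[0,1]$ with $f(\Omega_\rho)=[0,1]$.
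Choose $Z$ as in Definition~\ref{def separation}.
The closed sets $f(\Omega_\rho\cap Z)$ and $f(\Omega_\rho\setminus Z)$ are disjoint, cover $[0,1]$, and contain $0$ and $1$, respectively.
This is absurd, so $\Omega_\rho$ is countable.

The support of any nonzero quotient of $\rho(\A)$ therefore has an isolated point $\omega$.
Let $E_n$ be the minimal projection of $\D_n$ with $E_n(\omega)=1$.
For large $n$, the projections $E_n$ have the same nonzero image in the quotient.
This image is minimal, because $E_n\F_nE_n=\mathbb CE_n$.
Now apply Lemma~\ref{lem scattered}\,$(3)$.
\end{proof}

An \emph{$\varepsilon$-grid} is a translate of the set $\{z\colon\operatorname{Re}z\in\varepsilon\mathbb Z\text{ or }\operatorname{Im}z\in\varepsilon\mathbb Z\}$.
We say that a matrix $X$ is \emph{$(\varepsilon,\kappa)$-split} if there is an $\varepsilon$-grid on which $X-z$ is invertible with $\|(X-z)^{-1}\|\leqslant\kappa$.

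\begin{lemma}\label{lem grid}
Let $T_n\in\F_n$ converge to $T$, and let $\varepsilon>0$.
There is $\kappa$ such that, for all large $n$, the matrix $\tau(T_n)$ is $(\varepsilon,\kappa)$-split for every irreducible representation $\tau$ of $\F_n$.
\end{lemma}

\begin{proof}
Otherwise there are $n_k\to\infty$ and irreducible representations $\tau_k$ of $\F_{n_k}$ such that $X_k=\tau_k(T_{n_k})$ is not $(\varepsilon,k)$-split.
Fix a free ultrafilter on $\mathbb N$.
The maps $\tau_k$ induce a unital $*$-homomorphism $\rho$ from $\A$ to the ultraproduct of the matrix algebras $\tau_k(\F_{n_k})$.
The element $\rho(T)$ is represented by $\{X_k\}$.

Let $E,E'\in\D$ be projections with $\rho(E)\ne0$ and $\rho(E')\ne0$.
Then $\tau_k(E)$ and $\tau_k(E')$ are both nonzero for some $k$, so $E\A E'\ne0$.
Thus any two points of $\Omega_\rho$ are linked.
By Lemma~\ref{lem countable}, $\sigma(\rho(T))$ is countable, so it misses some $\varepsilon$-grid $\Gamma$.

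For each $k$ there is $z_k\in\Gamma$ such that the least singular value of $X_k-z_k$ is below $1/k$.
The sequence $\{z_k\}$ is bounded, and its limit along the ultrafilter lies in $\Gamma\cap\sigma(\rho(T))$.
This is a contradiction.
\end{proof}

The next lemma is a uniform version of Rota's similarity construction \cite{Rota}.

\begin{lemma}\label{lem Rota}
For $\varepsilon,\kappa,R>0$, there is a constant $C$ with the following property.
Let $X$ be an $(\varepsilon,\kappa)$-split matrix of any size with $\|X\|\leqslant R$.
Let $N$ be a normal matrix with the same eigenvalues as $X$, counted with algebraic multiplicity.
Then there is an invertible matrix $G$ such that
\begin{equation*}
    \|G\|\leqslant C,\qquad\|G^{-1}\|\leqslant1,\qquad
    \|GXG^{-1}-N\|\leqslant2\varepsilon.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\lambda_1,\dots,\lambda_r$ be the centers of the squares of the grid that meet $\sigma(X)$.
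The number $r$ is bounded in terms of $R/\varepsilon$.
Let $E_1,\dots,E_r$ be the corresponding Riesz idempotents.
Integration around the $j$th square gives
\begin{equation*}
    \|(X-\lambda_j)^mE_j\|\leqslant\varepsilon\kappa(\varepsilon/\sqrt2)^m
    \qquad(m\geqslant0).
\end{equation*}
Define a Hilbert space norm by
\begin{equation*}
    \|\xi\|_0^2=r\sum_{j=1}^r\sum_{m=0}^\infty\varepsilon^{-2m}\|(X-\lambda_j)^mE_j\xi\|^2.
\end{equation*}
Then $\|\xi\|\leqslant\|\xi\|_0\leqslant\sqrt2\,r\varepsilon\kappa\|\xi\|$.
In the new norm, the $E_j$ are mutually orthogonal projections, and $X-\sum_j\lambda_jE_j$ has norm at most $\varepsilon$.

The rank of $E_j$ equals the rank of the spectral projection $E_j'$ of $N$ for the $j$th square.
Hence we may choose $G$ with $\|G\xi\|=\|\xi\|_0$ and $GE_jG^{-1}=E_j'$ for all $j$.
Both $GXG^{-1}$ and $N$ are within $\varepsilon$ of $\sum_j\lambda_jE_j'$.
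\end{proof}

\begin{proposition}\label{prop orbit}
The closure of the similarity orbit of every $T\in\A$ meets $\D$.
Consequently, $\mathcal G(\A)=\A$.
\end{proposition}

\begin{proof}
Choose $T_n\in\F_n$ with $T_n\to T$ and $\|T_n\|\leqslant R$.
For $\varepsilon_k=2^{-k}$, let $\kappa_k$ and $C_k$ be the constants from Lemmas~\ref{lem grid} and~\ref{lem Rota}.
Choose $n_1<n_2<\cdots$ such that, for all $n\geqslant n_k$, the conclusion of Lemma~\ref{lem grid} holds for $(\varepsilon_k,\kappa_k)$ and
\begin{equation*}
    \|T_n-T\|<\min\{\varepsilon_k/C_k,\,1/(2\kappa_k)\}.
\end{equation*}
Put $S_k=T_{n_k}$.
We construct $N_k\in\D_{n_k}$ that has the same eigenvalues as $S_k$, with multiplicities, in each simple summand of $\F_{n_k}$, and such that
\begin{equation*}
    \|N_{k+1}-N_k\|\leqslant\sqrt2\,\varepsilon_k.
\end{equation*}

Choose any $N_1$ with the required eigenvalues, and suppose that $N_k$ is given.
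Let $\tau$ be an irreducible representation of $\F_{n_{k+1}}$.
The diagonal matrix $\tau(N_k)$ has the same eigenvalues as $\tau(S_k)$.
Take an $\varepsilon_k$-grid on which the resolvent of $\tau(S_{k+1})$ is bounded by $\kappa_k$.
Since $\|S_{k+1}-S_k\|<1/\kappa_k$, no matrix on the segment from $\tau(S_{k+1})$ to $\tau(S_k)$ has an eigenvalue on the grid.
The two matrices therefore have equally many eigenvalues in each square.
We can thus place the eigenvalues of $\tau(S_{k+1})$ on the diagonal so that each lies in the same square as the corresponding entry of $\tau(N_k)$.
This defines $N_{k+1}$.

The sequence $\{N_k\}$ converges to some $N\in\D$.
Applying Lemma~\ref{lem Rota} in each summand gives $G_k\in\F_{n_k}$ with
\begin{equation*}
    \|G_kTG_k^{-1}-N_k\|\leqslant C_k\|T-S_k\|+2\varepsilon_k\leqslant3\varepsilon_k.
\end{equation*}
Hence $G_kTG_k^{-1}\to N$.
By Lemma~\ref{lem diagonal}, $N\in\mathcal G(\A)$.
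Since $\mathcal G(\A)$ is open and invariant under similarity, $T\in\mathcal G(\A)$.
\end{proof}

We now drop the standing assumption.
The following facts are immediate from the definition.
The set $\Appr(T)''$ is a closed, inverse-closed, unital subalgebra containing $T$.
Its elements commute with everything that commutes with $T$, so it is commutative.
It is a $*$-algebra when $T=T^*$, and it contains $\Appr(S)''$ for each $S\in\Appr(T)''$.

\begin{proof}[Proof of Theorem~\ref{thm main}]
$(1)\Rightarrow(2)$ and $(1)\Rightarrow(3)$.
Let $T\in\A$, and let $\varphi\ne\psi$ be characters of $\Appr(T)''$.
Choose $S\in\Appr(T)''$ with $\varphi(S)=0$ and $\psi(S)=1$.
By Proposition~\ref{prop stable} and Lemma~\ref{lem open}, there is an idempotent $P\in\Appr(S)''\subseteq\Appr(T)''$ with $S-P$ invertible.
Then $\varphi(P)=1$ and $\psi(P)=0$.
Thus the idempotents of $\Appr(T)''$ separate its characters.
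For self-adjoint $T$, this is $(3)$.
For general $T$, compactness gives a finite partition of the character space into supports of idempotents, on each of which the Gelfand transform of $T$ has oscillation less than $\varepsilon$.
These idempotents satisfy $(2)$.

$(2)\Rightarrow(1)$.
Take $\varepsilon=1$, and let $P$ be the sum of those $P_j$ with $0\in\sigma_{P_j}(T)$.
Then $T-P$ is invertible by \eqref{equ criterion}.

$(3)\Rightarrow(4)$.
Clearly $\A$ has real rank zero.
Let $H\in\A$ be self-adjoint.
By $(3)$, there is a projection $P\in\Appr(H)''$ with
\begin{equation*}
    HP\leqslant\tfrac23P,\qquad HP^\perp\geqslant\tfrac13P^\perp.
\end{equation*}
Since $[P,X]=X$ for $X\in P\A P^\perp$, there is $\eta>0$ such that
\begin{equation}\label{equ below}
    \|[H,X]\|\geqslant\eta\|X\|\qquad(X\in P\A P^\perp).
\end{equation}

Suppose that $\sigma(\pi(H))=[0,1]$ for some irreducible $\pi$.
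The spectra of $\pi(H)$ on the ranges of $\pi(P)$ and $\pi(P^\perp)$ are nonempty closed sets covering $[0,1]$, so they share a point $\lambda$.
Take a continuous function $g$ with $g(\lambda)=1$ and support in $[\lambda-\eta/3,\lambda+\eta/3]$.
Since $\pi(\A)$ is prime, there is a nonzero $X\in g(H)P\A P^\perp g(H)$.
Then $\|[H,X]\|\leqslant\frac23\eta\|X\|$, contrary to \eqref{equ below}.

By Lemma~\ref{lem scattered}, every irreducible image of $\A$ is therefore scattered and contains a minimal projection.
Hence every irreducible image contains the compact operators, and $\A$ is of type I by Glimm's theorem.
By Lemma~\ref{lem AF}, $\A$ is AF.

Now take any Bratteli diagram of $\A$, and let $H=f\in\D$ be real.
The projection $P$ above commutes with $\D$, so $P=\chi_Z$ for a clopen set $Z$.
It satisfies $\{f\leqslant0\}\subseteq Z\subseteq\{f<1\}$.
Suppose that $\omega\in Z$ and $\omega'\notin Z$ are linked and that $f(\omega)=f(\omega')$.
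Choose projections $E\leqslant P$ and $E'\leqslant P^\perp$ in $\D$ with $E(\omega)=E'(\omega')=1$, on whose supports $f$ is within $\eta/3$ of $f(\omega)$.
A nonzero element of $E\A E'$ again contradicts \eqref{equ below}.
Thus every diagram has the separation property.

$(4)\Rightarrow(1)$.
If one diagram has the separation property, then $\mathcal G(\A)=\A$ by Proposition~\ref{prop orbit}.
\end{proof}

\section{Matrix amplification and separability}
\label{sec examples}

Let $Y$ be a zero-dimensional compact metrizable space, and let $L$ be a closed, reflexive, symmetric relation on $Y$.
Choose a sequence $\{(y_{n,1},y_{n,2})\}$ in $L$ that has every point of $L$ as a cluster point.
Let $\A(L)$ consist of the pairs $(g,\{X_n\})$ with $g\in C(Y)$, $X_n\in M_2(\mathbb C)$, and
\begin{equation*}
    \|X_n-\operatorname{diag}(g(y_{n,1}),g(y_{n,2}))\|\to0.
\end{equation*}
Its irreducible representations have dimension at most $2$.

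The algebra $\A(L)$ is AF.
Indeed, fix successively finer clopen partitions of $Y$ with mesh tending to zero.
For $\F_n$, take the pairs in which $g$ is constant on the sets of the $n$th partition and $X_k=\operatorname{diag}(g(y_{k,1}),g(y_{k,2}))$ for $k>n$.
Then $\D$ consists of the pairs with all $X_n$ diagonal, and
\begin{equation*}
    \Omega=Y\sqcup(\mathbb N\times\{1,2\}).
\end{equation*}
The points $(n,i)$ are isolated, and $f(n,i)-f(y_{n,i})\to0$ for every $f\in C(\Omega)$.
By \eqref{equ linked}, the linked pairs are those in $L$ and those of the form $((n,i),(n,j))$.

\begin{lemma}\label{lem relation}
If $L$ has the separation property, then $\A(L)$ is strongly clean.
\end{lemma}

\begin{proof}
Let $f\in C(\Omega)$ be real, and choose $Z_0\subseteq Y$ for $f|_Y$ as in Definition~\ref{def separation}.
By compactness, there is $c>0$ such that $f\leqslant1-c$ on $Z_0$, $f\geqslant c$ on $Y\setminus Z_0$, and $|f(y)-f(y')|\geqslant c$ whenever $(y,y')\in L$, $y\in Z_0$, and $y'\notin Z_0$.
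Choose $n_0$ with $|f(n,i)-f(y_{n,i})|<c/2$ for $n\geqslant n_0$.
Then the clopen set
\begin{equation*}
    Z_0\cup\{(n,i)\colon n\geqslant n_0,\ y_{n,i}\in Z_0\}
    \cup\{(n,i)\colon n<n_0,\ f(n,i)<\tfrac12\}
\end{equation*}
satisfies Definition~\ref{def separation} for $f$.
Apply Theorem~\ref{thm main}.
\end{proof}

We now build a relation that separates every single function but fails to separate a certain pair of functions.

Let $K$ be the middle-thirds Cantor set.
We denote the endpoints of a gap $\gamma$ of $K$ by $\gamma^-<\gamma^+$.
Let $\mathbb Z_3$ be the group of $3$-adic integers.
For $t=\sum_j2t_j3^{-j}\in K$ with $t_j\in\{0,1\}$, put
\begin{equation*}
    c(t)=\sum_{k=0}^\infty t_{j(k)}3^k\in\mathbb Z_3,
\end{equation*}
where the sequence $j(k)$ takes each positive integer value infinitely often.
The map $c$ is a homeomorphism onto a nowhere dense set.
If $t\ne t'$, then $c(t)-c(t')$ has infinitely many nonzero digits in its unique expansion with digits $-1,0,1$.
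Hence $c(t)-c(t')\notin\mathbb Z$.

Since $c(K)+\mathbb Z$ is meager, we can inductively choose points $m_\gamma\in\mathbb Z_3$, one for each gap, such that:
\begin{enumerate}
\item[(a)] the cosets $m_\gamma+\mathbb Z$ are distinct and miss $c(K)$;
\item[(b)] for all nonempty open sets $U\subseteq K$ and $V\subseteq\mathbb Z_3$, some gap $\gamma$ has both endpoints in $U$ and $m_\gamma\in V$.
\end{enumerate}
Let $\Sigma=K\times\mathbb Z_3$.
Let $L_0$ be the reflexive symmetric relation on $\Sigma$ generated by the pairs
\begin{equation*}
    \bigl((t,m),(t,m+1)\bigr)
    \qquad\text{and}\qquad
    \bigl((\gamma^-,m_\gamma),(\gamma^+,m_\gamma)\bigr).
\end{equation*}
It is closed, because the lengths of the gaps tend to zero.

On the closed set $B=K\times c(K)$, define an involution by
\begin{equation*}
    \iota(t,c(t'))=(t',c(t)).
\end{equation*}
Let $q\colon\Sigma\to Y$ be the quotient map that identifies each $x\in B$ with $\iota(x)$.
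The space $Y$ is compact and metrizable.

It is also zero dimensional.
Indeed, points outside $B$ have small clopen neighborhoods missing $B$.
For $(t,c(t'))\in B$, take small clopen sets $U\ni t$ and $U'\ni t'$, and then small clopen sets $V,V'\subseteq\mathbb Z_3$ with
\begin{equation}\label{equ matching}
    V\cap c(K)=c(U'),\qquad V'\cap c(K)=c(U).
\end{equation}
The set $(U\times V)\cup(U'\times V')$ meets $B$ in an $\iota$-invariant set, so its image in $Y$ is clopen.

Finally, let $L=(q\times q)(L_0)$.

\begin{lemma}\label{lem example}
The relation $L$ has the separation property.
\end{lemma}

\begin{proof}
Let $f\in C(Y)$ be real, and regard it as a function on $\Sigma$.
Call a pair in $L_0$ \emph{active} if $f$ takes the same value at its two points.
Call $W\subseteq\Sigma$ \emph{saturated} if $W\cap B$ is $\iota$-invariant and no active pair has exactly one point in $W$.

Any two of the sets $\{t\}\times\mathbb Z_3$ have intersecting images in $Y$.
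Hence $f$ has the same value on all of those on which it is constant.
Choose $r\in(0,1)$ different from this value, if there is one.
We claim that each point of $f^{-1}(r)$ lies in a saturated clopen subset of $\{0<f<1\}$.

Let $x=(t,m)$ with $f(x)=r$.
Let $E$ be the largest interval of integers containing $0$ such that $f(t,m+k)=r$ for all $k\in E$.
Both $\mathbb N$ and $-\mathbb N$ are dense in $\mathbb Z_3$, so $E$ is finite by the choice of $r$.
Call the points of $B$ and the points $(\gamma^\pm,m_\gamma)$ \emph{special}.
Each coset of $\mathbb Z$ contains at most one of the points $c(t')$ and $m_\gamma$.
Hence $\{t\}\times(m+E)$ contains at most one special point.
The sets constructed below contain all of $\{t\}\times(m+E)$, so we may assume that this special point, if it exists, is $x$.

Choose clopen neighborhoods $U_0$ of $t$ and $V_0$ of $m$ so small that:
\begin{enumerate}
\item[(i)] $0<f<1$ on $U_0\times(V_0+E)$, and $V_0+E\ne\mathbb Z_3$;
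\item[(ii)] $f(u,v+k)\ne f(u,v+l)$ whenever $u\in U_0$, $v\in V_0$, $k\in E$, $l\notin E$, and $|k-l|=1$;
\item[(iii)] for $k\in E$, the set $V_0+k$ meets $c(K)$ only if $m+k\in c(K)$;
\item[(iv)] if $t$ is an endpoint of a gap $\gamma$ and $k\in E$, then $V_0+k$ contains $m_\gamma$ only if $m+k=m_\gamma$.
\end{enumerate}
By (b) and (i), the point $t$ lies in arbitrarily small clopen intervals $U\subseteq U_0$ of $K$ with the following property.
Each gap $\gamma$ with exactly one endpoint in $U$ either has $t$ as an endpoint or satisfies $m_\gamma\notin V_0+E$.

For such $U$ and any clopen $V$ with $m\in V\subseteq V_0$, put
\begin{equation*}
    W=U\times(V+E).
\end{equation*}
By (ii) and (iv), an active pair can have exactly one point in $W$ only if $x=(\gamma^\pm,m_\gamma)$ and the pair joins $x$ to $(\gamma^\mp,m_\gamma)$.
By (iii), $W\cap B$ equals $U\times(V\cap c(K))$ if $x\in B$, and is empty otherwise.
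There are three cases.

First, suppose that $x$ is not special, or that $x=(\gamma^\pm,m_\gamma)$ and the pair at $\gamma$ is not active.
Then $W$ is saturated.

Second, suppose that $x=(\gamma^\pm,m_\gamma)$ and the pair at $\gamma$ is active.
Construct $W'$ in the same way from $(\gamma^\mp,m_\gamma)$.
Then $W\cup W'$ is saturated.

Third, suppose that $x=(t,c(t'))\in B$.
Construct $W'$ from $\iota(x)$, denoting its data by primes.
Take $U$ and $U'$ so small that $c(U')\subseteq V_0$ and $c(U)\subseteq V_0'$.
Then choose $V\subseteq V_0$ and $V'\subseteq V_0'$ satisfying \eqref{equ matching}.
Again $W\cup W'$ is saturated, and the claim follows.

By compactness, $f^{-1}(r)$ is contained in a saturated clopen set $W_*\subseteq\{0<f<1\}$.
The set
\begin{equation*}
    Z=W_*\cup\{f<r\}=W_*\cup\{f\leqslant r\}
\end{equation*}
is clopen and saturated.
Hence $q(Z)$ satisfies Definition~\ref{def separation} for $f$.
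\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm examples}]
$(1)$ The algebra $\A=\A(L)$ is strongly clean by Lemmas~\ref{lem relation} and~\ref{lem example}.
For the diagram of $M_2(\A)$ given by the subalgebras $M_2(\F_n)$, the path space is $\Omega\times\{1,2\}$.
Two points $(\omega,i)$ and $(\omega',j)$ are linked exactly when $\omega$ and $\omega'$ are.

Let $\varphi(t,m)$ be the value of the Cantor function at $t$.
Then $\varphi$ takes equal values at the two points of each pair in $L_0$.
Extend $\varphi\circ\iota$ from $B$ to a continuous real function $\psi$ on $\Sigma$.
The functions
\begin{equation*}
    f_1=\min\{\varphi,\psi\},\qquad f_2=\max\{\varphi,\psi\}
\end{equation*}
are $\iota$-invariant on $B$, so they descend to $Y$.
Choose a continuous real function $f$ on $\Omega\times\{1,2\}$ with $f(q(x),i)=f_i(x)$.

Suppose that $Z$ satisfies Definition~\ref{def separation} for $f$, and put
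\begin{align*}
    \Sigma_0&=\{x\in\Sigma\colon f_i(x)=\varphi(x)\text{ and }(q(x),i)\in Z\text{ for some }i\},\\
    \Sigma_1&=\{x\in\Sigma\colon f_i(x)=\varphi(x)\text{ and }(q(x),i)\notin Z\text{ for some }i\}.
\end{align*}
These closed sets cover $\Sigma$, and no pair in $L_0$ joins a point of $\Sigma_0$ to a point of $\Sigma_1$.
Since $L_0$ is reflexive, they are disjoint and hence clopen.
They are invariant under $(t,m)\mapsto(t,m\pm1)$, so $\Sigma_0=K_0\times\mathbb Z_3$ for a clopen set $K_0\subseteq K$.
Moreover, $0\in K_0$ and $1\notin K_0$.
Some gap $\gamma$ therefore has exactly one endpoint in $K_0$, and the pair in $L_0$ at $\gamma$ joins $\Sigma_0$ to $\Sigma_1$.
This is a contradiction.
By Theorem~\ref{thm main}, $M_2(\A)$ is not strongly clean.

$(2)$ Let $\Lambda$ be the split interval, obtained from $[0,1]$ by replacing each $t\in(0,1)$ with two points $t^-<t^+$.
In the order topology, $\Lambda$ is compact and zero dimensional.
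Let $\A$ consist of the pairs $(g,\{X_{t,n}\})$, with $g\in C(\Lambda)$ and $X_{t,n}\in M_2(\mathbb C)$, such that
\begin{equation*}
    X_{t,n}-\operatorname{diag}(g(t^-),g(t^+))
\end{equation*}
vanishes at infinity on the discrete set $(0,1)\times\mathbb N$.

An element is central exactly when all $X_{t,n}$ are scalar, which forces $g(t^-)=g(t^+)$ for all $t$.
Thus the center of $\A$ has $C[0,1]$ as a quotient.
Since the center equals $\Appr(0)''$, condition $(3)$ of Theorem~\ref{thm main} fails.

Now let $T=(g,\{X_{t,n}\})\in\A$.
The function $g$ has only countably many jumps.
Hence the set $\Theta$ of those $t$ for which some $X_{t,n}$ is not scalar is countable.
Choose a clopen set $Z\subseteq\Lambda$ with $g-\chi_Z$ invertible.
It separates $t^-$ from $t^+$ for finitely many $t$, which we call cuts.
If $g(t^-)=g(t^+)$ at a cut, then the common value is neither $0$ nor $1$.
Such a cut can therefore be moved to a nearby point outside $\Theta$.
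So we may assume that $g(t^-)\ne g(t^+)$ at every cut in $\Theta$.

Put $P_{t,n}=\operatorname{diag}(\chi_Z(t^-),\chi_Z(t^+))$ unless $t$ is a cut in $\Theta$.
Then $P_{t,n}$ commutes with $X_{t,n}$, since one of the two is scalar.
At a cut in $\Theta$, the matrices $X_{t,n}$ converge to a diagonal matrix with distinct entries.
For large $n$, let $P_{t,n}$ be the Riesz idempotent of $X_{t,n}$ close to $\operatorname{diag}(\chi_Z(t^-),\chi_Z(t^+))$.

Outside a finite set of indices, $P_{t,n}$ is now defined and $X_{t,n}-P_{t,n}$ has a uniformly bounded inverse.
At the remaining indices, redefine $P_{t,n}$ using the strong cleanness of $M_2(\mathbb C)$.
Then $P=(\chi_Z,\{P_{t,n}\})$ is an idempotent in $\A$ that commutes with $T$, and $T-P$ is invertible.
Thus $\A$ is strongly clean.
\end{proof}

\end{document}
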